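\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\numberwithin{equation}{section}

\title{The spaces of ropes of bounded length and the classifying spaces of tangle categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moriya and Sakai identified the space of ropes of length less than $3$ in $\R^3$ with the classifying space of the space of long knots. We treat every length bound $L>1$ in every $\R^n$, $n\ge3$, and show that the homotopy type changes exactly at the odd integers. For $2k-1<L\le 2k+1$ the space of ropes is weakly equivalent to the classifying space of a category of tangles with at most $2k-1$ ends on each side. Its first non-trivial homotopy group lies in degree $2k(n-2)-1$. This group is free abelian of rank $(k!)^2$ if $n\ge4$, and has the Grothendieck group of knots as a direct summand if $n=3$.
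\end{abstract}

\maketitle

\section{Introduction}

A \emph{rope} in $\R^n$, $n\ge3$, is a smooth embedding $[0,1]\hookrightarrow\R^n$ that runs from the origin to $\bfe_1=(1,0,\dots,0)$. Let $\Ro$ be the space of ropes with the $C^\infty$--topology, and for $L>1$ let $\Ro(L)$ be the subspace of ropes of length less than $L$. The whole space $\Ro$ is weakly contractible, so the topology of $\Ro(L)$ comes entirely from the bound on the length.

For $n=3$ these spaces were introduced by Mostovoy \cite{Mos}. He writes $B_{L-1}$ for $\Ro(L)$ and uses $C^1$ ropes, which gives the same weak homotopy type. He proved that for $L\le3$, the case of \emph{short} ropes, the homotopy type is independent of $L$ and the fundamental group is the Grothendieck group $\widehat K$ of the monoid of knots. He also proved that $\Ro(L)$ is simply connected for $L>3$, and he left the higher homotopy groups open. Moriya and Sakai \cite{MS} settled the short case by showing that $\Ro(3)$ is weakly equivalent to the classifying space of the space of long knots. For $3<L<\infty$ we know of no result beyond simple connectivity, not even one deciding whether $\Ro(L)$ is contractible.

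We first extend the theorem of Moriya and Sakai to all lengths and dimensions. The category $\C_k$ below is built from tangles with at most $2k-1$ ends on each side (Definition~\ref{def:C}).

\begin{thm}[Theorems~\ref{thm:width}, \ref{thm:BC} and \ref{thm:k=1}]\label{thm:A}
Let $n\ge3$, $k\ge1$ and $2k-1<L\le2k+1$. The inclusion $\Ro(L)\hookrightarrow\Ro(2k+1)$ is a homotopy equivalence, and $\Ro(L)$ is weakly equivalent to $B\C_k$. The space $B\C_1$ is weakly equivalent to the classifying space of the space of long knots in $\R^n$.
\end{thm}

The case $(n,k)=(3,1)$ is the result of \cite{Mos,MS}. Our main result finds the exact connectivity of all these spaces.

\begin{thm}[Proposition~\ref{prop:conn}, Theorem~\ref{thm:group}]\label{thm:B}
Let $n\ge 3$, $k\ge1$ and $2k-1<L\le2k+1$, and put $m=2k(n-2)$. Then $\Ro(L)$ is $(m-2)$--connected, and the following hold.
\begin{enumerate}[\rm(1)]
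\item If $n\ge4$, then $\pi_{m-1}\Ro(L)\cong\Z^{(k!)^2}$.
\item If $n=3$, then $\pi_{2k-1}\Ro(L)$ is abelian and has a direct summand isomorphic to the sum of $((k-1)!)^2$ copies of $\widehat K$. In particular it has infinite rank.
\end{enumerate}
\end{thm}

For example, the space of ropes of length less than $5$ in $\R^3$ is $2$--connected, and its third homotopy group is not finitely generated. Since the connectivity determines $k$, we obtain a complete classification.

\begin{cor}
Let $n\ge3$ and $1<L<L'<\infty$. The spaces $\Ro(L)$ and $\Ro(L')$ are homotopy equivalent if and only if $[L,L')$ contains no odd integer. None of them is contractible.
\end{cor}

The main ingredient is a space $W_k$ that involves no length. It consists of the ropes that meet some \emph{wall}, a possibly curved hypersurface separating the two ends, in at most $2k-1$ points. We show that $W_k\simeq\Ro(L)$. Flat walls lead to $\C_k$. Thin paraboloids are walls too, and they show that the complement of $W_k$ has codimension at least $m$. Non-trivial classes are then detected by ropes that cross the axis alternately beyond their two ends.

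Several ideas come from earlier work. Our shortening deformation develops Mostovoy's squeezing of short ropes. He also used the crossings with the two outer rays of the axis, in codimensions one and two, to study $\pi_1$ \cite{Mos}. The flat version of $W_1$ is essentially the space of reducible ropes of \cite{MS}, and Section~\ref{s:cat} follows the method of that paper and of Galatius and Randal-Williams \cite{GRW10}. Counting alternating collinear points goes back to Budney, Conant, Scannell and Sinha \cite{BCSS}. Budney \cite{Bud} used such a count to detect the first non-trivial homotopy group $\pi_{2n-6}\cong\Z$ of the space of long knots for $n\ge4$, which agrees with our case $k=1$.

\section{The width model of the space of ropes}\label{s:width}

\subsection{Notations}
We write points of $\R^n=\R\times\R^{n-1}$ as $(x,y)$ and ropes as $\rho=(x_\rho,y_\rho)$. The length of $\rho$ is $l(\rho)$. The \emph{axis} is the line $y=0$. It contains the two closed rays
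\[
 \ell_-:=(-\infty,0]\times\{0\},\qquad \ell_+:=[1,\infty)\times\{0\}.
\]
The following is due to Mostovoy for $n=3$.

\begin{lem}\label{lem:contractible}
The space $\Ro$ is weakly contractible.
\end{lem}
\begin{proof}
Let $E$ be the space of embeddings $\gamma\colon[0,1]\to\R^n$ with $\gamma(0)=0$. The homotopy
\begin{equation}\label{eq:shrink}
 \gamma_s(t):=\gamma(st)/s\quad(0<s\le1),\qquad \gamma_0(t):=t\gamma'(0)
\end{equation}
retracts $E$ onto the linear embeddings. Hence the map $E\to\R^n\setminus\{0\}$, $\gamma\mapsto\gamma(1)$, is a homotopy equivalence. It is $GL_n(\R)$--equivariant, hence a fiber bundle, and its fiber is $\Ro$.
\end{proof}

\subsection{Walls}

\begin{defn}
A \emph{wall} is the graph $\{x=g(y)\}$ of a smooth function $g\colon\R^{n-1}\to\R$ with $0<g(0)<1$. It is \emph{flat} if $g$ is constant. For $k\ge0$ let $W_k$ (resp.\ $W_k^{\fl}$) be the set of ropes that meet some wall (resp.\ flat wall) transversely in at most $2k-1$ points.
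\end{defn}

Both sets are open in $\Ro$. Every wall separates $\ell_-$ from $\ell_+$. In particular a rope transverse to a wall meets it in an odd number of points, and $W_0=\emptyset$.

\begin{lem}\label{lem:count}
We have $\Ro(2k+1)\subset W_k^{\fl}$.
\end{lem}
\begin{proof}
For $\rho\in\Ro(2k+1)$ the area formula gives
\[
 \int_0^1\#x_\rho^{-1}(c)\,dc\le\int_0^1\abs{x_\rho'(t)}dt\le l(\rho)<2k+1 .
\]
By Sard's theorem some regular value $c\in(0,1)$ has fewer than $2k+1$ preimages. Their number is odd.
\end{proof}

\begin{thm}\label{thm:width}
For $k\ge1$ and $2k-1<L\le2k+1$, the inclusions $\Ro(L)\subset W_k^{\fl}\subset W_k$ are homotopy equivalences.
\end{thm}
\begin{proof}
Let $W$ be $W_k$ or $W_k^{\fl}$. It suffices to show that $\Ro(L)\subset W$ is a homotopy equivalence. Let $\mathcal F$ be the convex set of smooth functions $f\colon\R^n\to\R$ with
\[
 \partial f/\partial x\ge0,\qquad f(0)=0,\qquad f(\bfe_1)=1 .
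\]
In the flat case we also require that $f$ depend only on $x$. Put $V(f,\rho):=\int_0^1\abs{(f\circ\rho)'}dt$. This is convex in $f$ and continuous in $\rho$.

Let $\rho\in W$, and let $\{x=g(y)\}$ be a wall, flat in the flat case, that meets $\rho$ transversely in $w\le2k-1$ points. Choose $0<\delta<\min\{g(0),1-g(0)\}$ such that $[-\delta,\delta]$ consists of regular values of $x_\rho-g(y_\rho)$. Each of these values has $w$ preimages. Let $\beta$ be a smooth non-decreasing function equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. Then $f(x,y):=\beta(x-g(y))$ belongs to $\mathcal F$, and $V(f,\rho)=w<L$.

The inequality $V(f,\cdot)<L$ persists near $\rho$. Since $W$ is metrizable, there are a locally finite partition of unity $\{\lambda_i\}$ on $W$ and functions $f_i\in\mathcal F$ with $V(f_i,\cdot)<L$ on the support of $\lambda_i$. Put
\[
 f_\rho:=\sum_i\lambda_i(\rho)f_i\in\mathcal F,\qquad v(\rho):=V(f_\rho,\rho).
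\]
Then $v$ is continuous, and $v<L$ by convexity.

For $0<\epsilon\le1$ define
\[
 \Phi_{\rho,\epsilon}(x,y):=\bigl(\epsilon x+(1-\epsilon)f_\rho(x,y),\ \epsilon y\bigr).
\]
This map sends each line $\R\times\{y\}$ onto $\R\times\{\epsilon y\}$ with derivative at least $\epsilon$. It is therefore a diffeomorphism of $\R^n$. It fixes $0$ and $\bfe_1$ and takes walls to walls; in the flat case it takes flat walls to flat walls. Thus $\Phi_{\rho,\epsilon}\circ\rho\in W$. The triangle inequality gives
\begin{equation}\label{eq:length}
 l(\Phi_{\rho,\epsilon}\circ\rho)\le\epsilon\, l(\rho)+(1-\epsilon)v(\rho).
\end{equation}
Put $\epsilon(\rho):=(L-v(\rho))/(L+l(\rho))\in(0,1)$ and $H_s(\rho):=\Phi_{\rho,1-s+s\epsilon(\rho)}\circ\rho$ for $0\le s\le 1$. Then $H_0$ is the identity of $W$. By \eqref{eq:length} every $H_s$ preserves $\Ro(L)$, and
\[
 l(H_1(\rho))\le v(\rho)+\epsilon(\rho)l(\rho)<L
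\]
for all $\rho\in W$. Hence $H_1$ is a homotopy inverse of the inclusion.
\end{proof}

\section{The classifying space of the category of tangles}\label{s:cat}

\subsection{The category $\C_k$}
In this section arcs are unparametrized, and spaces of arcs are topologized through their constant speed parametrizations. An arc $r\subset\R^n$ is \emph{straight at} $c\in\R$, with \emph{section} $S\subset\R^{n-1}$, if its part over some interval $(c-\delta,c+\delta)$ of values of $x$ equals $(c-\delta,c+\delta)\times S$.

\begin{defn}\label{def:C}
Let $N_p\C_k$ be the space of tuples $(r;c_0,\dots,c_p;T)$ such that
\begin{itemize}
\item $0<c_0<\dots<c_p<T$, and $r$ is an arc from $0$ to $T\bfe_1$;
\item $r$ is straight at each $c_i$, with a section of at most $2k-1$ points.
\end{itemize}
The $i$-th face map forgets $c_i$. Let $B\C_k$ be the realization of this semi-simplicial space.
\end{defn}

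Cutting along the hyperplanes $x=c_i$ writes $r$ as a concatenation $\lambda\tau_1\cdots\tau_p\mu$. The $\tau_i$ are tangles in slabs, and $\lambda,\mu$ are tangles in half-spaces with one free end each. So $N_*\C_k$ is the nerve of a non-unital topological category $\C_k$. Its objects are the pairs $(\lambda,\mu)$ that glue to a single arc, and a tangle $\tau$ gives a morphism $(\lambda,\tau\mu)\to(\lambda\tau,\mu)$. Equivalently, $N_*\C_k$ is the part of the two-sided bar construction on tangles in which the glued manifold is connected.

We use two published facts.

\begin{lem}[{\cite[Theorem~2.2]{ERW}}]\label{lem:level}
A levelwise weak equivalence of semi-simplicial spaces induces a weak equivalence of realizations.
\end{lem}

\begin{lem}[{\cite[Theorem~6.2]{GRW14}}]\label{lem:flag}
Let $E_0\to U$ be a surjection with a local section through every point, and let $E_1\subset E_0\times_UE_0$ be open. Let $E_p$ be the space of tuples $(v_0,\dots,v_p)$ with $(v_i,v_j)\in E_1$ for all $i<j$. Suppose that for any $v_1,\dots,v_q$ in one fiber there is a $v$ with $(v_i,v)\in E_1$ for all $i$. Then the realization of $E_*$ maps to $U$ by a weak equivalence.
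\end{lem}

\begin{thm}\label{thm:BC}
The space $B\C_k$ is weakly equivalent to $W_k^{\fl}$.
\end{thm}
\begin{proof}
Let $U$ be the space of images of ropes in $W_k^{\fl}$. Then $W_k^{\fl}\cong U\times\mathrm{Diff}^+([0,1])\simeq U$. Let $E_p$ be the space of tuples $(r;c_0<\dots<c_p)$ with $r\in U$ and $c_i\in(0,1)$, such that each hyperplane $x=c_i$ meets $r$ transversely in at most $2k-1$ points. The space $E_0$ is open in $U\times(0,1)$. This gives local sections, and it allows us to add a level slightly greater than any given finite set of levels. By Lemma~\ref{lem:flag} the realization of $E_*$ is weakly equivalent to $U$.

Let $E_p^\perp\subset E_p$ be the subspace where $r$ is straight at every $c_i$. Scaling by $1/T$ gives an isomorphism $N_*\C_k\cong(0,\infty)\times E_*^\perp$. By Lemma~\ref{lem:level} it remains to show that $E_p^\perp\subset E_p$ is a weak equivalence.

Consider a compact family in $E_p$. There is a $\delta>0$ such that, for each member, the intervals $[c_i-\delta,c_i+\delta]$ are disjoint, lie in $(0,1)$, and consist of regular values of $x$ on $r$. Over each of these intervals $r$ is a union of disjoint graphs $y=\gamma_a(x)$. Choose a smooth self-map $\phi$ of $[-\delta,\delta]$ that vanishes near $0$ and is the identity near $\pm\delta$. For $0\le s\le1$ replace $\gamma_a(c_i+u)$ by
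\[
 \gamma_a\bigl(c_i+(1-s)u+s\phi(u)\bigr).
\]
The graphs remain disjoint. This deforms the family into $E_p^\perp$, and members that start in $E_p^\perp$ stay there. So the relative homotopy groups vanish.
\end{proof}

\subsection{The case of one strand}
Let $M$ be the space of pairs $(T,\kappa)$, where $T>0$ and $\kappa\subset[0,T]\times\R^{n-1}$ is an arc from $0$ to $T\bfe_1$ that coincides with the axis for $x$ near $0$ and $T$. Under concatenation $M$ is the Moore model of the space of long knots with the connected sum. The classifying space of the space of long knots is the realization $BM$ of its nerve $p\mapsto M^p$.

\begin{thm}\label{thm:k=1}
The space $B\C_1$ is weakly equivalent to $BM$.
\end{thm}
\begin{proof}
An element of $N_p\C_1$ has one-point sections $\{q_0\},\dots,\{q_p\}$. Let $N'_p$ be the subspace where all $q_i$ vanish. Let $\delta$ be one third of the least gap in $0<c_0<\dots<c_p<T$, and fix a bump function $\chi$ supported in $[-1,1]$ and equal to $1$ near $0$. The shears
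\[
 (x,y)\mapsto\Bigl(x,\ y-s\sum_i\chi\bigl((x-c_i)/\delta\bigr)q_i\Bigr),\qquad 0\le s\le1,
\]
give a deformation retraction of $N_p\C_1$ onto $N'_p$.

Cutting gives $N'_p\cong\Lambda\times M^p\times\Lambda$, where $\Lambda$ is the space of left halves, identified with that of right halves by a reflection. The projection to $M^p$ is semi-simplicial. By Lemma~\ref{lem:level} it suffices to show that $\Lambda$ is weakly contractible.

Let $\Lambda^+$ be the space of embeddings $\gamma\colon[0,1]\to\R^n$ such that $\gamma(0)=0$, $x_\gamma(t)<0$ for $t>0$, and $y_\gamma=0$ near $t=0$. The homotopy \eqref{eq:shrink} retracts $\Lambda^+$ onto the contractible space of maps $t\mapsto-at\bfe_1$, $a>0$. Evaluation at $1$ maps $\Lambda^+$ to the open half-space $\{x<0\}$. It is a fiber bundle, trivialized locally by compactly supported diffeomorphisms of this half-space. Hence the preimage of the negative half of the axis is weakly contractible. Translating the cut to $x=0$ identifies $\Lambda\times\mathrm{Diff}^+([0,1])$ with this preimage.
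\end{proof}

Theorems~\ref{thm:width}, \ref{thm:BC} and \ref{thm:k=1} together prove Theorem~\ref{thm:A}.

\section{The first non-trivial homotopy group}\label{s:group}

Throughout this section $d:=n-2$ and $m:=2kd$. By Theorem~\ref{thm:width} we may work with $W_k$ in place of $\Ro(L)$.

\subsection{Crossings with the axis}

\begin{defn}
A \emph{crossing} of a rope $\rho$ is a zero of $y_\rho$ in $(0,1)$. A crossing $t$ has \emph{sign} $\pm$ if $\rho(t)\in\ell_\pm$; crossings between $0$ and $\bfe_1$ have no sign. The rope is \emph{tame} if all zeros of $y_\rho$ in $[0,1]$ have finite order. It is \emph{simple} if $y'_\rho\neq0$ at all of these zeros.
\end{defn}

\begin{lem}\label{lem:thin}
Let $k\ge1$. A tame rope with fewer than $k$ crossings of one of the two signs belongs to $W_k$. In particular so does a tame rope with fewer than $2k$ crossings.
\end{lem}
\begin{proof}
By symmetry we may assume that $\rho=(x,y)$ has $j<k$ negative crossings. The function $y$ has finitely many zeros. Choose $c\in(0,1)$ smaller than every positive value of $x$ at these zeros. The zeros with $x<c$ are then $t=0$ and the $j$ negative crossings, and $x>c$ at all the others.

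Choose disjoint closed intervals that are neighborhoods of the zeros in $[0,1]$ and on which $x-c$ does not vanish. On an interval with $x<c$, the function $h:=\abs y^2/(c-x)$ has a zero of finite order. After shrinking the interval, $h'\ne0$ away from that zero.

Now intersect $\rho$ with the wall $\{x=c-T\abs y^2\}$ for large $T$. There is no intersection outside the chosen intervals, and none in an interval with $x>c$. In an interval with $x<c$ the equation reads $h=1/T$. It has exactly one solution on each side of the zero, and the intersection there is transverse. The zero $t=0$ has only one side, so the total is $2j+1\le2k-1$.
\end{proof}

A \emph{family} over a compact manifold $P$ is a smooth map $F\colon P\times[0,1]\to\R^n$ such that each $F_p=(x_p,y_p)$ is a rope. Every continuous map $P\to\Ro$ can be approximated by families. Since $\Ro$ and $W_k$ are open in the affine space of paths from $0$ to $\bfe_1$, a small perturbation does not change the homotopy class of a map $(P,\partial P)\to(\Ro,W_k)$. Let $C_r:=\{0<s_1<\dots<s_r<1\}$ and define
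\[
 \ev_r\colon P\times C_r\to(\R^{n-1})^r,\qquad (p,s)\mapsto\bigl(y_p(s_1),\dots,y_p(s_r)\bigr).
\]

\begin{lem}\label{lem:generic}
Every family has an arbitrarily small perturbation with the following properties for all $r\le2k+1$.
\begin{enumerate}[\rm(a)]
\item Every $F_p$ is tame.
\item The map $\ev_r$ and its restriction over $\partial P$ are transverse to $0$. In particular, if some $F_p$ has at least $r$ crossings, then $\dim P\ge rd$.
\item If some $F_p$ has exactly $r$ crossings and is not simple, then $\dim P\ge rd+n-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $y_p(t)=t(1-t)u_p(t)$ and replace $u_p$ by $u_p+q$, where $q$ is a small $\R^{n-1}$--valued polynomial of a fixed large degree. We consider finitely many systems of equations on the jets of $u_p+q$ at distinct points. By Hermite interpolation each system is a submersion in $q$. By Sard's theorem all of them are cut out transversely, over $P$ and over $\partial P$, for almost every $q$.

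A zero of order at least $N$ imposes $N(n-1)$ equations on $(p,t)$. This is impossible for large $N$, which gives (a). Having $r$ crossings imposes $r(n-1)$ equations on $(p,s)\in P\times C_r$, which gives (b). If the rope is not simple, then $u_p+q$ also vanishes at $0$ or $1$, or its derivative vanishes at a crossing. Each of these imposes $n-1$ further equations, which gives (c).
\end{proof}

We call such a family \emph{generic}.

\begin{prop}\label{prop:conn}
For $k\ge1$ the pair $(\Ro,W_k)$ is $(m-1)$--connected. Hence $W_k$ is $(m-2)$--connected.
\end{prop}
\begin{proof}
In a generic family of dimension less than $m=2kd$, every rope is tame and has fewer than $2k$ crossings. The whole family lies in $W_k$ by Lemma~\ref{lem:thin}. The second assertion follows from Lemma~\ref{lem:contractible}.
\end{proof}

\subsection{Generators}
For $k\ge0$ let
\[
 G_k:=\Omega^{SO}_{2kd}(\Ro,W_k)
\]
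be the relative oriented bordism group. Thus $G_0=\Z$. For $k\ge1$ the homology of the pair vanishes below degree $m$ by Proposition~\ref{prop:conn}, and so
\begin{equation}\label{eq:G}
 G_k\cong H_m(\Ro,W_k)\cong H_{m-1}(W_k).
\end{equation}
By the Hurewicz theorem this is $\pi_{m-1}W_k$ when $m\ge3$. The only other case is $(n,k)=(3,1)$. There Mostovoy's theorem $\pi_1\Ro(3)\cong\widehat K$ shows that $G_1\cong\pi_1W_1\cong\widehat K$.

\begin{defn}
Let $Z_k$ be the set of simple ropes with exactly $2k$ crossings, $k$ of each sign. Let $\rho\in Z_k$ have crossings $t_1<\dots<t_{2k}$. A \emph{normal disk} at $\rho$ is a family $F$ over a ball about $0\in\R^m$ such that $F_0=\rho$ and $\ev_{2k}$ has invertible derivative at $(0,t_1,\dots,t_{2k})$.
\end{defn}

For ropes $C^1$--close to $\rho$, the component of $y$ in the direction $y'_\rho(t_i)$ has positive derivative near $t_i$, and the same holds at the two ends. Such ropes are therefore simple, with at most one crossing near each $t_i$ and no others. In a normal disk, the inverse function theorem shows that all $2k$ crossings survive only at $p=0$, provided $p$ is small. By Lemma~\ref{lem:thin}, $F_p\in W_k$ for all small $p\ne0$. The restriction of $F$ to a small ball thus defines a class $[F]\in G_k$. By compactness this class is constant along smooth paths of normal disks, even if the center moves in $Z_k$.

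Normal disks exist. Let $N_i\subset\R^{n-1}$ be the orthogonal complement of $y'_\rho(t_i)$, so that $\dim N_i=d$. Choose bump functions $\chi_i$ with $\chi_i(t_i)=1$ and with disjoint supports in $(0,1)$. Take the supports so small that $\langle y_\rho(t),y_\rho'(t_i)\rangle$ vanishes on the $i$-th one only at $t_i$. The \emph{standard normal disk} is
\begin{equation}\label{eq:standard}
 F_v(t):=\rho(t)+\sum_i\chi_i(t)\,(0,v_i),\qquad v=(v_i)\in\bigoplus_iN_i\ \text{ small}.
\end{equation}
Taking inner products with $y'_\rho(t_i)$ shows that the crossings of $F_v$ are exactly those $t_i$ for which $v_i=0$.

\begin{lem}\label{lem:generators}
Up to sign, the class $\langle\rho\rangle:=[F]$ depends only on $\rho\in Z_k$ and is constant along smooth paths in $Z_k$. It vanishes if $\rho\in W_k$. These classes generate $G_k$.
\end{lem}
\begin{proof}
A family $F$ with $F_0=\rho$ is a normal disk if and only if the linear map
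\[
 D_F\colon\R^m\to\bigoplus_i\R^{n-1}/\R y'_\rho(t_i),\qquad v\mapsto\bigl(\partial_vy_p(t_i)|_{p=0}\bigr)_i,
\]
is an isomorphism. A linear change of parameters changes $[F]$ at most by a sign, and after such a change two given normal disks have the same $D_F$. The straight-line homotopy between them then consists of normal disks, after shrinking the ball. So $\pm[F]$ depends only on $\rho$. The disks \eqref{eq:standard} can be chosen smoothly along a smooth path in $Z_k$, which proves the constancy. If $\rho\in W_k$, then a small disk lies entirely in the open set $W_k$, and its class is zero.

The last assertion is clear for $k=0$. For $k\ge1$ represent an element of $G_k$ by a generic family $F$ over $P$. The set $\Sigma:=\{p\mid F_p\notin W_k\}$ is compact and lies in the interior of $P$. Let $p\in\Sigma$. By Lemma~\ref{lem:thin}, $F_p$ has at least $k$ crossings of each sign. By Lemma~\ref{lem:generic} it has no further crossings, it is simple, and $F$ is a normal disk near $p$. Hence $p$ is isolated in $\Sigma$, and $\Sigma$ is finite. Outside small balls about the points of $\Sigma$ the family lies in $W_k$, so its class is $\sum_{p\in\Sigma}\pm\langle F_p\rangle$.
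\end{proof}

\subsection{The truncation homomorphisms}
The next proposition supplies all our lower bounds.

\begin{prop}\label{prop:trunc}
For $1\le j\le k$ there is an epimorphism
\[
 \Theta_j\colon G_k\longrightarrow\bigoplus_{(\sigma,\tau)\in\mathfrak S_j\times\mathfrak S_j}G_{k-j},
\]
where $\mathfrak S_j$ is the symmetric group.
\end{prop}
\begin{proof}
\emph{Construction.} Represent an element of $G_k$ by a family $F$ over an oriented $m$--manifold $P$ such that $\ev_{2j}$ and its restriction over $\partial P$ are transverse to $0$. Put
\[
 Y:=\{(p,s)\in P\times C_{2j}\mid F_p(s_i)\in\ell_+\text{ for odd }i,\ F_p(s_i)\in\ell_-\text{ for even }i\}.
\]
The conditions defining $Y$ are closed, and they say that the points
\begin{equation}\label{eq:alternate}
 F_p(0),\ F_p(s_1),\ \dots,\ F_p(s_{2j}),\ F_p(1)
\end{equation}
lie alternately on the disjoint rays $\ell_-$ and $\ell_+$. So they have no solution on the boundary of the closed simplex $\overline{C}_{2j}$, and $Y$ is compact.

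Since $F_p$ is injective, the points \eqref{eq:alternate} are distinct. In particular no $F_p(s_i)$ is the end point of a ray, so $Y$ is open in $\ev_{2j}^{-1}(0)$. Thus $Y$ is a compact oriented manifold of dimension $2(k-j)d$, with boundary lying over $\partial P$. The order in which the $j$ marked points appear along each ray is locally constant on $Y$. This decomposes $Y$ into open and closed pieces $Y_{\sigma,\tau}$.

For $(p,s)\in Y$ write $F_p(s_1)=b\bfe_1$, where $b>1$, and define the \emph{truncated rope}
\[
 \mathrm{tr}(p,s)(t):=F_p(s_1t)/b .
\]
Suppose that $F_p$ meets a wall $\Gamma$ transversely in at most $2k-1$ points. Since $\Gamma$ separates the rays, there is an intersection in each of the $2j$ intervals $(s_1,s_2),\dots,(s_{2j},1)$. Now $b^{-1}\Gamma$ is again a wall, and it meets $\mathrm{tr}(p,s)$ transversely in at most $2(k-j)-1$ points. Therefore
\begin{equation}\label{eq:drop}
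 F_p\in W_k\ \Longrightarrow\ \mathrm{tr}(p,s)\in W_{k-j}.
\end{equation}
For $j=k$ this says that no point of $Y$ lies over such a $p$. We define the $(\sigma,\tau)$--component of $\Theta_j$ to be the class of
\[
 \mathrm{tr}\colon(Y_{\sigma,\tau},\partial Y_{\sigma,\tau})\to(\Ro,W_{k-j}).
\]

A bordism between two representatives can be taken to be a product near its ends. It can then be made transverse without changing the ends: in the proof of Lemma~\ref{lem:generic}, multiply $q$ by a function on the bordism that vanishes exactly on a smaller closed collar of the ends. The same construction, together with \eqref{eq:drop}, gives bordisms between the corresponding manifolds $Y_{\sigma,\tau}$. So $\Theta_j$ is well defined, and it is clearly additive.

\emph{Surjectivity.} Fix $(\sigma,\tau)$ and $\rho'\in Z_{k-j}$. The arc $2\rho'$ runs from $0$ to $2\bfe_1$ and misses the open segment between these points. Its tangent at $2\bfe_1$ is not parallel to the axis. Prolong it through $2\bfe_1$ to a rope $\rho\in Z_k$ whose last $2j$ crossings have the signs $+,-,\dots,+,-$, the first of them being at $2\bfe_1$. We place the other $2j-1$ of these crossings at unused points of the rays, so that the orders are $(\sigma,\tau)$. Such a prolongation exists by general position, since $n\ge3$. Parametrize $\rho$ so that $\rho(t_*t)=2\rho'(t)$ for $0\le t\le 1$, where $t_*=t_{2(k-j)+1}$.

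Apply the construction to the standard normal disk \eqref{eq:standard} at $\rho$, over a small round ball. The transversality hypothesis holds, since for any set $I$ of $2j$ indices the variables $(v_i,t_i)_{i\in I}$ give an invertible derivative. The manifold $Y$ is the disjoint union of the disks
\[
 Y_I=\{v\mid v_i=0\text{ for all }i\in I\}\times\{(t_i)_{i\in I}\},
\]
where $I\subset\{1,\dots,2k\}$ runs over the sets of $2j$ indices whose signs read $+,-,\dots,+,-$.

If $I$ consists of the last $2j$ indices, then $Y_I\subset Y_{\sigma,\tau}$, and $\mathrm{tr}|_{Y_I}$ is a normal disk at $\rho'$. For any other $I$ we have $\min I\le2(k-j)$. Every truncated rope over $Y_I$ is then simple and has fewer than $2(k-j)$ crossings. By Lemma~\ref{lem:thin} all of $Y_I$ is mapped into $W_{k-j}$, and it contributes zero.

Thus $\Theta_j\langle\rho\rangle$ equals $\pm\langle\rho'\rangle$ in the summand $(\sigma,\tau)$ and zero in the others. By Lemma~\ref{lem:generators} these elements generate the target.
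\end{proof}

\subsection{The computation}
The \emph{type} of $\rho\in Z_k$ is the order in which the points $\rho(t_1),\dots,\rho(t_{2k})$ appear along the axis. It determines the signs of the crossings. A type is \emph{alternating} if the signs of $t_1,\dots,t_{2k}$ read $+,-,\dots,+,-$. There are $(k!)^2$ alternating types.

\begin{lem}\label{lem:upper}
If $n\ge4$ and $k\ge 1$, then $G_k$ is generated by $(k!)^2$ elements.
\end{lem}
\begin{proof}
We first join two ropes $\rho_0,\rho_1\in Z_k$ of the same type by a smooth path in $Z_k$. Put $t_0=0$ and $t_{2k+1}=1$. Interpolate linearly both the parameters $t_i$ and their images on the axis; the images stay distinct because the types agree. Join the tangent vectors at each $t_i$ by a path in the connected set $\R\times(\R^{n-1}\setminus\{0\})$. Choose a smooth homotopy of maps $\rho_s\colon[0,1]\to\R^n$ with these values and tangent vectors.

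On the union of small neighborhoods of the $t_i(s)$, each $\rho_s$ is an embedding that meets the axis only at the $t_i(s)$. Put the homotopy in general position outside smaller neighborhoods, keeping $\rho_0$ and $\rho_1$ fixed. A double point is given by $n$ equations in three unknowns, a zero of the derivative by $n$ equations in two unknowns, and a new crossing by $n-1$ equations in two unknowns. None of these occurs when $n\ge4$. By Lemma~\ref{lem:generators}, $G_k$ therefore has one generator for each type.

Now take a type that is not alternating. Add a $-$ at the beginning of its sequence of signs and a $+$ at the end. The new sequence has length $2k+2$. Its number of sign changes is odd and is not $2k+1$, so it is at most $2k-1$. Construct a rope of this type by joining the prescribed points on the axis successively by arcs in general position. Let each arc cross the hyperplane $x=1/2$ once, transversely, if the sign changes, and avoid it otherwise. This rope lies in $W_k$, so the generator of this type vanishes.
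\end{proof}

\begin{thm}\label{thm:group}
Let $k\ge 1$. If $n\ge4$, then $\pi_{m-1}W_k\cong\Z^{(k!)^2}$. If $n=3$, then $\pi_{2k-1}W_k$ is abelian and has $\widehat K^{((k-1)!)^2}$ as a direct summand.
\end{thm}
\begin{proof}
By \eqref{eq:G} and the discussion after it, the group in question is $G_k$.

If $n\ge4$, it has $(k!)^2$ generators by Lemma~\ref{lem:upper}, and $\Theta_k$ maps it onto $G_0^{(k!)^2}=\Z^{(k!)^2}$. Hence $\Theta_k$ is an isomorphism.

If $n=3$, the case $k=1$ is Mostovoy's theorem. For $k\ge2$, the homomorphism $\Theta_{k-1}$ maps $G_k$ onto the sum of $((k-1)!)^2$ copies of $G_1\cong\widehat K$. By the unique factorization of knots \cite{Sch}, $\widehat K$ is free abelian on the infinite set of prime knots. So this epimorphism splits.
\end{proof}

Together with Theorem~\ref{thm:width} and Proposition~\ref{prop:conn}, this proves Theorem~\ref{thm:B}.

\begin{rem}
For $n=3$ the ropes of a given type in $Z_k$ can be knotted, and Lemma~\ref{lem:upper} fails. In this case, for $k\ge2$, Lemma~\ref{lem:generators} gives generators of $\pi_{2k-1}\Ro(L)$, but we have not determined the kernel of $\Theta_{k-1}$.
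\end{rem}

\end{document}
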